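\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cNP}{c_{\mathrm{NP}}}
\newcommand{\cEO}{c_{\mathrm{EO}}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[equation]{Example}
\newtheorem*{rem*}{Remark}

\title[Unlikely Newton polygons of abelian covers]{Unlikely Newton polygons of abelian covers and a conjecture of Schmidt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m_g$ be the least common multiple of the exponents of the abelian covers of $\PP^1$ of genus $g$ branched at three points. Schmidt conjectured that, for $g\ge 18$, such covers have unlikely Newton polygons and unlikely Ekedahl--Oort types in every characteristic $p\not\equiv 1 \bmod m_g$. We disprove the conjecture for every prime $g\ge 19$ and we prove it for every composite $g\ge 3000$. For prime $g\ge 3000$ the counterexamples form exactly one residue class modulo $m_g$. The proof gives a cover with $a$-number larger than $g/(5\pi)$, so both of its strata have codimension of order $g^2$.
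\end{abstract}

\maketitle

\section{Introduction}

A smooth projective curve $X$ of genus $g\ge 2$ over $\overline{\FF}_p$ determines a Newton stratum and an Ekedahl--Oort stratum of the moduli space $\mathcal A_g$ of principally polarized abelian varieties. Let $\cNP(X)$ and $\cEO(X)$ be their codimensions. The Newton polygon, respectively the Ekedahl--Oort type, of $X$ is called \emph{unlikely} when
\begin{equation}\label{eq:unlikely}
\cNP(X)>3g-3,\qquad\text{respectively}\qquad \cEO(X)>3g-3,
\end{equation}
because a dimension count then predicts that the stratum contains no Jacobian. For all $g\ge 3000$, we determine the characteristics in which \eqref{eq:unlikely} holds for some abelian cover of $\PP^1$ branched at three points. Throughout the paper a \emph{cover} is a curve of this kind whose degree is prime to the characteristic.

These curves are quotients of Fermat curves and their Jacobians have complex multiplication. They were used to find superspecial curves in \cite{Eke87}, and supersingular curves and other unlikely Newton polygons in \cite{LMPT19} and \cite{BP25}.

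Let $m_g$ be the least common multiple of the exponents of the Galois groups of the complex covers of genus $g$. If $p\equiv 1\bmod m_g$, all covers of genus $g$ in characteristic $p$ are ordinary. On the basis of computations for $g\le 50$, Schmidt conjectured in \cite[Conjecture 1.3]{Sch26} that this is the only obstruction: \emph{if $g\ge 18$ and $p\not\equiv 1\bmod m_g$, then in characteristic $p$ there are a cover of genus $g$ with unlikely Newton polygon and a cover of genus $g$ with unlikely Ekedahl--Oort type.}

We show that there is a second obstruction. If $g\ge 19$ is prime and
\begin{equation}\label{eq:exceptional}
p\equiv -1 \bmod g,\qquad p\equiv 1 \bmod m_g/g,
\end{equation}
then again all covers of genus $g$ are ordinary. Thus both halves of the conjecture fail in infinitely many genera. We then show that there is no third obstruction. For $g\ge 18$, every other prime $p\not\equiv1\bmod m_g$ admits a non-ordinary cover. For $g\ge 3000$ it admits a single cover $X$ with
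\[
\cNP(X)>\frac{g^2}{100\pi^2},\qquad \cEO(X)>\frac{g^2}{50\pi^2}.
\]
These bounds imply \eqref{eq:unlikely}, and their order of magnitude is optimal because $\dim\mathcal A_g=g(g+1)/2$.

A cover is ordinary when multiplication by $p$ preserves its CM type. The stabilizers of these types were determined by Koblitz and Rohrlich \cite{KR78} and by Aoki \cite{Aok91}, and the symmetry behind \eqref{eq:exceptional} is of the kind studied there. To prove \eqref{eq:unlikely} one needs more, namely that multiplication by $p$ moves many elements out of the CM type. We obtain this by comparing two Fourier coefficients of the type, after choosing a suitable cover among those with given ramification indices.

In Section~\ref{sc:covers} we describe the covers and bound both codimensions in terms of the $a$-number. Section~\ref{sc:prime} contains the counterexamples. In Section~\ref{sc:anumber} we estimate the $a$-number, and in Section~\ref{sc:other} we treat all the remaining primes.

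\section{Abelian covers and their Jacobians}\label{sc:covers}

Consider the group
\[
T=\{\chi=(\chi_1,\chi_2,\chi_3)\in(\QQ/\ZZ)^3:\ \chi_1+\chi_2+\chi_3=0\}.
\]
Given a finite subgroup $A<T$ and an algebraically closed field whose characteristic does not divide $|A|$, let $X_A$ be the curve whose function field is generated by $x$ and by the functions $x^{\chi_1}(1-x)^{\chi_2}$ for $\chi\in A$. By Kummer theory, $X_A\to\PP^1$ is abelian with character group $A$, and every cover is of this form.

Let $K_i$ be the kernel of the $i$-th projection $\pr_i\colon A\to\QQ/\ZZ$, let $d_i=|K_i|$, and let $n_i=|A|/d_i$ be the order of the image. The $n_i$ are the ramification indices and their least common multiple is the exponent of $A$. Two distinct kernels $K_i,K_j$ meet only in $0$. Denote by $A^\circ$ the set of elements of $A$ with no zero coordinate. The Riemann--Hurwitz formula gives the genus $g$ of $X_A$, which we also call the genus of $A$:
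\begin{equation}\label{eq:genus}
2g=|A|-d_1-d_2-d_3+2=|A^\circ|.
\end{equation}
In particular $|A|>2g$. We always assume $g\ge2$, so that all $n_i$ are at least $2$.

For $t\in\QQ/\ZZ$ put $\saw{0}=0$, and $\saw{t}=t-\frac12$ when $t$ is represented in $(0,1)$. We define
\[
s(\chi)=\saw{\chi_1}+\saw{\chi_2}+\saw{\chi_3}.
\]
This function takes the values $\pm\frac12$ on $A^\circ$ and vanishes on the rest of $A$. For an integer $u$ prime to $|A|$, let
\[
a(A,u)=\#\{\chi\in A:\ s(\chi)=\tfrac12,\ s(u\chi)=-\tfrac12\}.
\]
Multiplication by $u$ permutes $A^\circ$, and along each of its cycles $s$ goes up as many times as it goes down. Hence
\begin{equation}\label{eq:variation}
\sum_{\chi\in A}|s(u\chi)-s(\chi)|=2\,a(A,u).
\end{equation}

The first assertion of the next lemma is standard, see for instance \cite[Section 2]{Sch26}. We recall its proof because the same description gives the bound on the Newton polygon.

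\begin{lem}\label{lem:codim}
Let $p$ be a prime not dividing $|A|$ and let $a=a(A,p)$. The curve $X_A$ over $\overline{\FF}_p$ has $a$-number $a$, so it is ordinary if and only if $a=0$. Moreover
\[
\cNP(X_A)\ge\frac{a(a+1)}{4},\qquad \cEO(X_A)\ge\frac{a(a+1)}{2}.
\]
\end{lem}

\begin{proof}
Since $p\nmid |A|$, the Dieudonn\'e module $M=H^1_{\mathrm{cris}}(X_A)$ is the direct sum of its eigenspaces $M_\chi$, for $\chi\in A$. By the Chevalley--Weil formula \cite{CW34}, $M_\chi$ has rank $1$ if $\chi\in A^\circ$ and is zero otherwise. With the appropriate identification of $A$ with the character group, the same formula says that $M_\chi/pM_\chi$ lies in $H^0(X_A,\Omega^1)$ exactly when $s(\chi)=\frac12$. The space $H^0(X_A,\Omega^1)$ is the kernel of $F$ on $M/pM$, see \cite{Oda69}. Writing $e(\chi)=s(\chi)+\frac12\in\{0,1\}$ and using $FV=p$, we get
\[
FM_\chi=p^{e(\chi)}M_{p\chi},\qquad VM_{p\chi}=p^{1-e(\chi)}M_\chi\qquad(\chi\in A^\circ).
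\]
Thus $M_{p\chi}$ contributes to $M/(FM+VM)$ if and only if $e(\chi)=1$ and $e(p\chi)=0$. The dimension of this quotient is the $a$-number, which is therefore $a$.

An orbit $O\subset A^\circ$ of multiplication by $p$ contributes $|O|$ slopes, all equal to the mean $\lambda_O$ of $e$ on $O$. Let $a_O$ be the number of $\chi\in O$ with $e(\chi)=1$ and $e(p\chi)=0$. On $O$, the function $e$ takes each of the values $0$ and $1$ at least $a_O$ times, so $|O|\min(\lambda_O,1-\lambda_O)\ge a_O$. View the Newton polygon as a convex function $N$ on $[0,2g]$. Since the slopes are symmetric under $\lambda\mapsto1-\lambda$, we have
\[
N(g)=\frac12\sum_O|O|\min(\lambda_O,1-\lambda_O)\ge\frac a2 .
\]
The slopes on $[0,g]$ are at most $\frac12$, hence $N(g-j)\ge(a-j)/2$. By \cite{Oor01b}, the codimension of the Newton stratum is the number of lattice points $(x,y)$ with $1\le x\le g$ and $0\le y<N(x)$. As $a\le g$, we obtain
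\[
\cNP(X_A)=\sum_{x=1}^g\lceil N(x)\rceil\ge\sum_{j=0}^{a-1}\frac{a-j}{2}=\frac{a(a+1)}4 .
\]

Finally, by \cite{Oor01a}, the Ekedahl--Oort stratum with final type $[\nu_1,\dots,\nu_g]$ has dimension $\sum\nu_i$, and $\nu_i\le\min(i,g-a)$. Hence its codimension $\sum(i-\nu_i)$ is at least $1+2+\dots+a$.
\end{proof}

The groups with exactly two injective projections need a closer look. For integers $d,k\ge2$, put $n=dk$ and
\[
B(d,k)=\{\beta\in(\ZZ/n\ZZ)^\times:\ \gcd(1+\beta,n)=d\}.
\]
For $\beta\in B(d,k)$ let
\[
A_\beta=\Bigl\langle\Bigl(\frac\beta n,\frac1n,-\frac{1+\beta}{n}\Bigr)\Bigr\rangle<T .
\]
This group is cyclic of order $n$, it has $(d_1,d_2,d_3)=(1,1,d)$, and its genus satisfies
\begin{equation}\label{eq:dk}
2g=d(k-1).
\end{equation}
Up to a permutation of the coordinates, every $A$ with exactly two injective projections is one of the $A_\beta$.

The elements of $B(d,k)$ are the classes $\beta=dt-1$, where $t\in(\ZZ/k\ZZ)^\times$ and $dt\not\equiv1\bmod\ell$ for each prime $\ell$ dividing $k$. Therefore
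\begin{equation}\label{eq:count}
\#B(d,k)=k\prod_{\ell\mid k,\ \ell\mid d}\Bigl(1-\frac1\ell\Bigr)\prod_{\ell\mid k,\ \ell\nmid d}\Bigl(1-\frac2\ell\Bigr).
\end{equation}

\begin{lem}\label{lem:B}
Let $d\ge2$ be a divisor of $2g$ and let $k=2g/d+1$. Then $\#B(d,k)\ge\sqrt{k/6}$, and in particular $B(d,k)$ is not empty. If $B(d,k)$ has a single element $\beta$, then $k\in\{2,3,6\}$, $\beta^2=1$ and $a(A_\beta,\beta)=0$.
\end{lem}

\begin{proof}
If $k$ is even, so is $d$. Hence a prime power $\ell^r$ exactly dividing $k$ contributes to \eqref{eq:count} a factor $2^{r-1}$ if $\ell=2$, and a factor at least $\ell^{r-1}(\ell-2)$ if $\ell$ is odd. This factor is always at least $1$, and it is at least $\ell^{r/2}$ unless $\ell^r\in\{2,3\}$. This proves the inequality and the assertion on $k$.

The set $B(d,k)$ is closed under inversion, so $\beta^2=1$ if $\beta$ is its only element. In that case multiplication by $\beta$ exchanges the first two coordinates of every element of $A_\beta$ and fixes the third, so it preserves $s$.
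\end{proof}

\section{Counterexamples in prime genus}\label{sc:prime}

When $g$ is prime, very few covers depend on the class of $p$ modulo $g$.

\begin{lem}\label{lem:primegenus}
Let $g\ge19$ be prime. Up to a permutation of the coordinates, there are exactly two groups of genus $g$ and of order divisible by $g$. They are the groups $A_\beta$ attached to the one-element sets $B(g,3)$ and $B(2g,2)$. They have exponents $3g$ and $4g$, and $\beta$ is congruent to $-1$ modulo $g$ and to $1$ modulo $3$, respectively modulo $4$.
\end{lem}

\begin{proof}
Let $A$ be such a group. An element of order $g$ has at least two non-zero coordinates, so two of the $n_i$ are multiples of $g$. By \eqref{eq:genus},
\[
2g-2=|A|\Bigl(1-\frac1{n_1}-\frac1{n_2}-\frac1{n_3}\Bigr)\ge|A|\Bigl(\frac12-\frac2g\Bigr),
\]
which gives $|A|<5g$ because $g>16$. Hence $|A|$ is $3g$ or $4g$, and $d_1+d_2+d_3$ is $g+2$ or $2g+2$, respectively. Each $d_i$ divides $|A|$, and at most one of them is a multiple of $g$. So, up to order, $(d_1,d_2,d_3)$ is $(1,1,g)$ in the first case and $(1,1,2g)$ in the second. The sets $B(g,3)$ and $B(2g,2)$ have one element by \eqref{eq:count}, and the classes in the statement belong to them.
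\end{proof}

It follows that $m_g/g$ is prime to $g$, and that it is the least common multiple of $12$ and of the exponents of the other groups of genus $g$. In particular \eqref{eq:exceptional} defines an invertible class modulo $m_g$, different from $1$, which contains infinitely many primes by Dirichlet's theorem.

\begin{thm}\label{th:counter}
Let $g\ge19$ be prime and let $p$ be a prime satisfying \eqref{eq:exceptional}. Then every cover of genus $g$ in characteristic $p$ is ordinary. In particular \cite[Conjecture 1.3]{Sch26} is false in genus $g$, both for Newton polygons and for Ekedahl--Oort types.
\end{thm}

\begin{proof}
Let $A$ have genus $g$. If $g\nmid|A|$, then $p$ acts trivially on $A$, so $a(A,p)=0$. Otherwise $A$ is one of the two groups $A_\beta$ of Lemma~\ref{lem:primegenus} and $p$ acts on it as $\beta$, so $a(A,p)=0$ by Lemma~\ref{lem:B}. We conclude by Lemma~\ref{lem:codim}, since the ordinary locus is open in $\mathcal A_g$.
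\end{proof}

\begin{exa}
The two covers of Lemma~\ref{lem:primegenus} are the curves
\[
y^3=x^g(x^g-1)\qquad\text{and}\qquad y^2=x(x^{2g}-1).
\]
For $g=19$ they have exponents $57$ and $76$. The other exponents in this genus are
\[
12,\ 15,\ 18,\ 21,\ 24,\ 28,\ 39,\ 40,\ 42,\ 45,\ 48,\ 52,\ 60,\ 78 .
\]
Thus $m_{19}=19\cdot65520=1244880$, and Theorem~\ref{th:counter} applies to the primes $p\equiv917281\bmod 1244880$.
\end{exa}

\section{Estimating the \texorpdfstring{$a$}{a}-number}\label{sc:anumber}

For $h\not\equiv0\bmod n$ let
\[
G_n(h)=\frac\pi n\cot\frac{\pi h}{n}.
\]
This is an odd function of $h$ modulo $n$. It is decreasing for $0<h<n$, where it satisfies $G_n(h)\le1/h$. For $n\ge3$ and $h\not\equiv0,1\bmod n$ we deduce
\begin{equation}\label{eq:gap}
G_n(1)-G_n(h)\ge G_n(1)-G_n(2)=\frac{\pi/n}{\sin(2\pi/n)}>\frac12 .
\end{equation}
The cotangent enters through the classical finite Fourier expansion of $\saw{\cdot}$, see \cite{RG72}:
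\begin{equation}\label{eq:cot}
-\frac{2\pi}{n}\sum_{t\bmod n}\saw{t/n}\sin\frac{2\pi ht}{n}=G_n(h).
\end{equation}
Given a homomorphism $w\colon A\to\QQ/\ZZ$, we consider the Fourier coefficient
\[
\widehat s(w)=-\frac{2\pi}{|A|}\sum_{\chi\in A}s(\chi)\sin(2\pi w(\chi)).
\]

\begin{lem}\label{lem:fourier}
Let $w\ne0$. Then $\widehat s(w)=\sum_jG_{n_j}(h_j)$, where $j$ runs over the indices such that $w$ vanishes on $K_j$, and $h_j$ is defined by $w=h_j\pr_j$. Moreover, for $u$ prime to $|A|$,
\begin{equation}\label{eq:key}
a(A,u)\ge\frac{g}{2\pi}\,\bigl|\widehat s(w)-\widehat s(uw)\bigr|.
\end{equation}
\end{lem}

\begin{proof}
The summand $\saw{\chi_j}$ of $s$ is constant on the cosets of $K_j$. If $w$ does not vanish on $K_j$, then $\sin(2\pi w(\chi))$ has sum zero on each coset, and this summand contributes nothing. Otherwise $w$ factors through the cyclic group $\pr_j(A)$, and the contribution is $G_{n_j}(h_j)$ by \eqref{eq:cot}.

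Replacing $\chi$ by $u\chi$ in the definition of $\widehat s(w)$, we find
\[
\widehat s(w)-\widehat s(uw)=-\frac{2\pi}{|A|}\sum_{\chi\in A}\bigl(s(u\chi)-s(\chi)\bigr)\sin(2\pi uw(\chi)).
\]
By \eqref{eq:variation} this has absolute value at most $4\pi a(A,u)/|A|$, and $|A|>2g$.
\end{proof}

\begin{lem}\label{lem:one}
Suppose that at most one projection is injective on $A$. If $u$ is prime to $|A|$ and is not $1$ modulo the exponent of $A$, then $a(A,u)>g/(4\pi)$.
\end{lem}

\begin{proof}
If some projection is injective, let $i$ be its index. Otherwise choose any $i$ with $u\not\equiv1\bmod n_i$. In both cases $u\not\equiv1\bmod n_i$, so $n_i\ge3$, and $K_j\neq0$ for $j\ne i$. Since $K_i\cap K_j=0$, neither $\pr_i$ nor $u\,\pr_i$ vanishes on these $K_j$. By Lemma~\ref{lem:fourier} and \eqref{eq:gap},
\[
\widehat s(\pr_i)-\widehat s(u\,\pr_i)=G_{n_i}(1)-G_{n_i}(u)>\tfrac12,
\]
and we apply \eqref{eq:key}.
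\end{proof}

With two injective projections each Fourier coefficient has two terms, and cancellation can occur. We avoid it by varying $\beta$. To treat all genera at once, put
\[
\tau_g=\begin{cases}0&\text{if }g<3000,\\ g/(5\pi)&\text{if }g\ge3000.\end{cases}
\]

\begin{lem}\label{lem:two}
Let $d\ge2$ be a divisor of $2g$, let $k=2g/d+1$ and $n=dk$, and let $u\ne1$ be an element of $(\ZZ/n\ZZ)^\times$. Unless $B(d,k)=\{u\}$, there is $\beta\in B(d,k)$ such that $a(A_\beta,u)>\tau_g$.
\end{lem}

\begin{proof}
Write $B=B(d,k)$ and $G=G_n$, and assume $B\ne\{u\}$. On $A_\beta$ the first two projections are injective, $\pr_1=\beta\,\pr_2$, and $K_3\ne0$. Lemma~\ref{lem:fourier} with $w=\pr_1$ gives
\[
a(A_\beta,u)\ge\frac g{2\pi}|\Delta(\beta)|,\qquad\text{where}\quad \Delta(\beta)=G(1)+G(\beta)-G(u)-G(u\beta).
\]

Suppose first that $g<3000$. By Okada's extension \cite{Oka81} of a theorem of Chowla, the numbers $\cot(\pi h/n)$ with $0<h<n/2$ and $\gcd(h,n)=1$ are linearly independent over $\QQ$. Since $-1\notin B$, the equality $\Delta(\beta)=0$ forces $\{1,\beta\}=\{u,u\beta\}$, hence $\beta=u$. Any $\beta\in B$ different from $u$ therefore has $a(A_\beta,u)>0$.

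Suppose now that $g\ge3000$. It is enough to find $\beta\in B$ with $\Delta(\beta)>\frac25$. Let $I\subset\ZZ/n\ZZ$ be the set of classes of $1,2,\dots,19$. For $h\neq0$ we have $G(h)\le\frac1{20}$ if $h\notin I$, and $G(h)\ge-\frac1{20}$ if $h\notin-I$. By \eqref{eq:gap}, the conditions
\begin{equation}\label{eq:good}
\beta\notin-I,\qquad u\beta\notin I
\end{equation}
imply $\Delta(\beta)>\frac12-\frac1{20}-\frac1{20}=\frac25$. All the elements of $B$ are congruent to $-1$ modulo $d$, so each of the two conditions fails for at most $\lceil19/d\rceil$ of them. We distinguish three cases.
\begin{itemize}
\item If $2\le d\le19$, then Lemma~\ref{lem:B} gives
\[
\#B>\sqrt{\frac{g}{3d}}>\frac{31}{\sqrt d}>2+\frac{36}{d}\ge2\Bigl\lceil\frac{19}d\Bigr\rceil ,
\]
so some $\beta\in B$ satisfies \eqref{eq:good}.

\item If $d\ge20$ and $\#B\ge2$, the only element of $-I$ congruent to $-1$ modulo $d$ is $-1$, which is not in $B$. Thus the first condition in \eqref{eq:good} always holds. The second fails for at most one $\beta$, so again some $\beta\in B$ satisfies both.

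\item If $B=\{\beta\}$, then $k\le6$ and $\beta^2=1$ by Lemma~\ref{lem:B}. Hence $d\ge1200$ and, as before, $\beta\notin-I$. Since $u\ne1,\beta$, neither $u$ nor $u\beta$ equals $1$. They cannot both lie in $I$, because their sum $u(1+\beta)$ is divisible by $d>38$. We bound $G$ by $\frac1{20}$ at one that lies outside $I$ and we apply \eqref{eq:gap} to the other. This gives $\Delta(\beta)>\frac25$.\qedhere
\end{itemize}
\end{proof}

\section{The remaining primes}\label{sc:other}

We call a prime $p$ \emph{exceptional} for $g$ if $p\equiv1\bmod m_g$, or if $g$ is prime and $p$ satisfies \eqref{eq:exceptional}.

\begin{thm}\label{th:main}
Let $g\ge18$ and let $p$ be a prime. If $p$ is exceptional for $g$, all covers of genus $g$ in characteristic $p$ are ordinary. Otherwise one of them is not ordinary and, if $g\ge3000$, one of them has $a$-number larger than $g/(5\pi)$.
\end{thm}

\begin{proof}
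The first assertion follows from Lemma~\ref{lem:codim} and Theorem~\ref{th:counter}. For the second, we assume that
\begin{equation}\label{eq:hyp}
a(A,p)\le\tau_g\quad\text{for every $A$ of genus $g$ and of order prime to $p$,}
\end{equation}
and we prove that $p$ is exceptional.

We first show that $p$ is odd. The group generated by $\frac1{2g+1}(1,1,-2)$ has genus $g$ and odd order. On it, $s(t,t,-2t)$ is $-\frac12$ for $0<t<\frac12$ and $\frac12$ for $\frac12<t<1$. So $a(A,2)$ counts the multiples of $\frac1{2g+1}$ between $\frac12$ and $\frac34$, and there are at least $\frac{2g+1}4-1>\tau_g$ of them. Hence $p\ne2$.

Next we show that $p$ does not divide $m_g$. For $r\in\{2g+1,2g+2\}$ let
\[
H_r=\bigl\langle(\tfrac1r,-\tfrac1r,0),\ (\tfrac12,0,\tfrac12)\bigr\rangle .
\]
This group has order $2r$, and $(d_1,d_2,d_3)$ is $(1,2,r)$ for $r$ odd and $(2,2,r)$ for $r$ even. So both groups have genus $g$, and their exponents are $4g+2$ and $2g+2$. The odd prime $p$ is coprime to at least one of these two exponents. By Lemma~\ref{lem:one} and \eqref{eq:hyp} it is then $1$ modulo that exponent, hence $p\ge2g+3$. In particular $p\nmid4g+2$, and the same argument gives
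\begin{equation}\label{eq:4g+2}
p\equiv1\bmod 4g+2 .
\end{equation}
Suppose that a group $A$ of genus $g$ has a subgroup $C$ of order $p$, and take $\chi\in A^\circ$. Each coordinate is either constant or injective on the coset $\chi+C$, so it vanishes there at most once. Hence $2g=|A^\circ|\ge p-3$, contradicting \eqref{eq:4g+2}. Thus \eqref{eq:hyp} applies to all groups of genus $g$.

Now let $A$ be a group of genus $g$ whose exponent does not divide $p-1$. By Lemma~\ref{lem:one}, at least two projections are injective on $A$. If all three were injective, \eqref{eq:genus} would give $|A|=2g+1$, contradicting \eqref{eq:4g+2}. So, up to a permutation of the coordinates, $A$ is attached to a pair $(d,k)$ satisfying \eqref{eq:dk}. Lemmas~\ref{lem:two} and~\ref{lem:B} then give
\begin{equation}\label{eq:rigid}
B(d,k)=\{p\bmod dk\},\qquad d\in\{2g,\ g,\ 2g/5\}.
\end{equation}

If there is no such $A$, then $p\equiv1\bmod m_g$ and we are done. Otherwise fix one, so that $p\equiv-1\bmod d$. Let $D\ge3$ be a divisor of $d$. By Lemma~\ref{lem:B} there is a group of genus $g$ attached to the pair $(D,2g/D+1)$. Its exponent is a multiple of $D$, so it does not divide $p-1$. Applying \eqref{eq:rigid} to this group, we get
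\[
D\in\{2g,\ g,\ 2g/5\}\qquad\text{for every divisor $D\ge3$ of $d$.}
\]
The divisor $D=g/5$ rules out $d=2g/5$, so $g$ divides $d$. If $g$ were composite, its largest proper divisor would be at least $\sqrt g>3$ and would not belong to this set. Hence $g$ is prime and $p\equiv-1\bmod g$.

Consequently \eqref{eq:rigid} holds for both groups of Lemma~\ref{lem:primegenus}, which gives $p\equiv1\bmod12$. Every other group of genus $g$ has order prime to $g$, so it cannot satisfy \eqref{eq:rigid}, and its exponent divides $p-1$. Therefore $p\equiv1\bmod m_g/g$, and $p$ is exceptional.
\end{proof}

\begin{cor}\label{cor:conj}
Let $g\ge3000$ and let $p$ be a prime that is not exceptional for $g$. There is a cover $X$ of genus $g$ in characteristic $p$ such that
\[
\cNP(X)>\frac{g^2}{100\pi^2}>3g-3,\qquad \cEO(X)>\frac{g^2}{50\pi^2}>3g-3 .
\]
In particular, for $g\ge3000$, \cite[Conjecture 1.3]{Sch26} holds in genus $g$ if and only if $g$ is composite.
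\end{cor}

\begin{proof}
Combine Theorem~\ref{th:main} with Lemma~\ref{lem:codim}, and note that $100\pi^2<1000$. For prime $g$ the conjecture fails by Theorem~\ref{th:counter}.
\end{proof}

Following \cite{Sch26}, let $\delta_{nu}(g)$ and $\delta_{eu}(g)$ be the densities of the primes for which some cover of genus $g$ has unlikely Newton polygon, respectively unlikely Ekedahl--Oort type. Let $\delta_{2nu}(g)$ and $\delta_{2eu}(g)$ be defined in the same way with $3g-3$ replaced by $6g-6$.

\begin{cor}\label{cor:density}
For $g\ge3000$ we have
\[
\delta_{nu}(g)=\delta_{eu}(g)=\begin{cases}1-1/\varphi(m_g)&\text{if $g$ is composite,}\\ 1-2/\varphi(m_g)&\text{if $g$ is prime.}\end{cases}
\]
For $g\ge6000$ the same formula gives $\delta_{2nu}(g)$ and $\delta_{2eu}(g)$.
\end{cor}

\begin{proof}
By Theorem~\ref{th:main} and Corollary~\ref{cor:conj}, each of these sets of primes is the complement of the set of exceptional primes. The exceptional primes fill one invertible class modulo $m_g$ if $g$ is composite, and two if $g$ is prime.
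\end{proof}

\begin{rem*}
For $g<3000$ we only determine when all covers are ordinary, and we do not decide which composite genera in this range satisfy the conjecture. The bound $3000$ has not been optimized, but the computations in \cite{Sch26} show that it cannot be replaced by $18$. Indeed, Tables 1 and 2 there give $\delta_{nu}(18)=1-1/6718464$ and $\delta_{eu}(18)=1-1/13436928$, whereas the conjecture would make these two densities equal.
\end{rem*}

\begin{thebibliography}{LMPT19}
\footnotesize

\bibitem[Aok91]{Aok91} N. Aoki, \emph{Simple factors of the Jacobian of a Fermat curve and the Picard number of a product of Fermat curves}, Amer. J. Math. 113 (1991), 779--833.

\bibitem[BP25]{BP25} J. Booher and R. Pries, \emph{Supersingular curves via the Shimura--Taniyama method}, arXiv:2503.04878 (2025).

\bibitem[CW34]{CW34} C. Chevalley and A. Weil, \emph{\"Uber das Verhalten der Integrale 1.~Gattung bei Automorphismen des Funktionenk\"orpers}, Abh. Math. Sem. Univ. Hamburg 10 (1934), 358--361.

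\bibitem[Eke87]{Eke87} T. Ekedahl, \emph{On supersingular curves and abelian varieties}, Math. Scand. 60 (1987), 151--178.

\bibitem[KR78]{KR78} N. Koblitz and D. Rohrlich, \emph{Simple factors in the Jacobian of a Fermat curve}, Canad. J. Math. 30 (1978), 1183--1205.

\bibitem[LMPT19]{LMPT19} W. Li, E. Mantovan, R. Pries and Y. Tang, \emph{Newton polygons of cyclic covers of the projective line branched at three points}, in: Research Directions in Number Theory: Women in Numbers IV, Springer, 2019, 115--132.

\bibitem[Oda69]{Oda69} T. Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969), 63--135.

\bibitem[Oka81]{Oka81} T. Okada, \emph{On an extension of a theorem of S. Chowla}, Acta Arith. 38 (1981), 341--345.

\bibitem[Oor01a]{Oor01a} F. Oort, \emph{A stratification of a moduli space of abelian varieties}, in: Moduli of Abelian Varieties, Progr. Math. 195, Birkh\"auser, 2001, 345--416.

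\bibitem[Oor01b]{Oor01b} F. Oort, \emph{Newton polygon strata in the moduli space of abelian varieties}, in: Moduli of Abelian Varieties, Progr. Math. 195, Birkh\"auser, 2001, 417--440.

\bibitem[RG72]{RG72} H. Rademacher and E. Grosswald, \emph{Dedekind Sums}, Carus Math. Monographs 16, Math. Assoc. America, 1972.

\bibitem[Sch26]{Sch26} D. Schmidt, \emph{Ekedahl--Oort types and Newton polygons of abelian covers of $\mathbf P^1$ branched at three points}, arXiv:2602.07693 (2026).

\end{thebibliography}

\end{document}
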